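\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\def\vP{\vec{P}}
\def\vI{\vec{I}}
\def\vpi{\vec{\pi}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fF{\mathfrak{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\ch{\rightsquigarrow}

\title{Coarsest stable component systems beyond the finite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ziemia\'nski showed that a directed space with no loops has a coarsest stable (future, past or total) component system if it has a finite one, and asked whether coverings of pre-cubical sets also have coarsest systems. We replace finiteness by a condition on the poset of components, satisfied for instance by all posets with no infinite chains, and we prove that no weaker condition on this poset suffices. We answer the question in the negative: there is a finite three-dimensional pre-cubical set none of whose loop-free coverings, the universal one included, has a coarsest system of any kind. For universal coverings of non-positively curved finite pre-cubical sets the answer is positive. Finally, we extend stable component categories to all directed spaces.
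\end{abstract}

\maketitle

\section{Introduction}

A directed space, or d-space \cite{Gr}, is a topological space in which some paths are declared to be directed. If it is the state space of a concurrent program, then the space $\vP(x,y)$ of directed paths from $x$ to $y$ describes the executions leading from one state to the other. Component categories compress this information by grouping together the states that behave alike.

The first constructions \cite{FGHR,GH} invert a suitable class of morphisms of the fundamental category. One-sided variants, based on reflective subcategories, appear in \cite{GrShape,GHK}. Ziemia\'nski \cite{Z} introduced \emph{stable component systems}. These are partitions of a d-space such that the path space between two parts becomes independent of the endpoints once the target is moved far enough to the future (future systems), once the source is moved far enough to the past (past systems), or both (total systems). His main theorem \cite[Theorem 4.10]{Z} says that a d-space with no loops has a coarsest system if it has a finite one. This attaches canonical finite categories to finite pre-cubical sets with no loops. Raussen \cite{RPair} later obtained finite invariants in the presence of loops by a different method, which partitions pairs of points.

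To treat loops by stable components, the last section of \cite{Z} proposes passing to the universal covering or to the length covering of a pre-cubical set, and expresses the hope that these infinite complexes still have coarsest systems. For length coverings this is already excluded by \cite[Remark 4.11]{Z}, since the cylinder considered there is the length covering of the directed torus. The universal covering of the torus, however, consists of a single component, so that example leaves the universal case open.

In this paper we determine how far the finiteness hypothesis can be weakened, and we settle the question on coverings. The results hold for all three kinds of systems and for every admissible notion $\fF$ of equivalence of path spaces.
\begin{itemize}
\item The components of a system form a poset. We characterize the posets $I$ such that every d-space with a system indexed by $I$ has a coarsest system (Theorem \ref{t:Main}). In particular, it is enough that $I$ has no infinite ascending chain in the future case, no infinite descending chain in the past case, and neither in the total case. Loops are allowed. The system we obtain is coarser than all others, finite or not, whereas the argument in \cite{Z} compares finite systems with each other.
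\item There is a pre-cubical set with $86$ cubes, homotopy equivalent to a circle, such that no covering of it without loops has a coarsest future, past or total system (Theorem \ref{t:Counter}). This includes the universal covering, which is contractible. In contrast, universal coverings of non-positively curved finite pre-cubical sets always have coarsest systems (Theorem \ref{t:NPC}).
\item Component categories can be defined even when no coarsest system exists. We construct them for every d-space. They agree with those of \cite{Z} for d-spaces with no loops and a finite system, and they have finitely many isomorphism classes of objects for all finite pre-cubical sets, with or without loops (Theorem \ref{t:Category}).
\end{itemize}

The positive results rest on one observation. The paths lying inside the components of a system satisfy a simple condition, which we call admissibility, and unions of admissible families are admissible. Hence every d-space has a largest admissible family. It gives an intrinsic candidate for the coarsest system, and it always admits a calculus of fractions in the sense of \cite{GZ}. The idea of taking a largest class of this kind comes from \cite{FGHR,GH}, where the morphisms are in addition required to be Yoneda morphisms.

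\section{Preliminaries}

The definitions in this section are those of \cite{Z}, whose statements we cite with the numbering of the arXiv version. They make sense for d-spaces with loops, and we use them in that generality.

\subsection*{Directed spaces}
A \emph{d-space} is a space $X$ with a set $\vP_X$ of paths $[0,1]\to X$, called \emph{d-paths}, which contains the constant paths and is closed under concatenation $*$ and under precomposition with non-decreasing continuous maps $[0,1]\to[0,1]$. The d-paths from $x$ to $y$ form a space $\vP(x,y)$ with the compact-open topology, and we write $x\le y$ if it is non-empty. We put $A_{\ge x}=\{y\in A\mid y\ge x\}$ and define $A_{\le x}$ likewise. We say that $X$ \emph{has no loops} if all closed d-paths are constant. Reversing all d-paths gives the opposite d-space. The interval with the non-decreasing paths is denoted by $\vI$, and a \emph{d-map} is a continuous map preserving d-paths.

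For d-paths $\alpha,\beta$ let
\[
\vP(\alpha,\beta):\vP(\alpha(1),\beta(0))\to\vP(\alpha(0),\beta(1)),\qquad \omega\mapsto\alpha*\omega*\beta .
\]
A point written in place of a path stands for the constant path. Concatenation is associative and unital up to homotopy, by interpolation of reparametrizations.

\subsection*{Equivalences}
We fix an \emph{equivalence system} $\fF$ \cite[Definition 2.6]{Z}. We use only the following properties of this class of continuous maps: it contains the weak homotopy equivalences, it is invariant under homotopy, it has the 2--out--of--3 property, and its members induce bijections on $\pi_0$. A space $S$ is \emph{$\fF$--contractible} if $S\to\{*\}$ belongs to $\fF$. Such a space is non-empty and path-connected, and every map between two such spaces belongs to $\fF$.

\subsection*{Stable components}
A subset $A$ of a preordered set is \emph{convex} if $x\le y\le z$ and $x,z\in A$ imply $y\in A$. A convex set is \emph{future} (resp.\ \emph{past}) \emph{connected} if it is non-empty and any two of its points have an upper (resp.\ lower) bound in it. For a convex future connected $A\subseteq X$ and a d-path $\alpha$, put
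\[
\St^+(\alpha;A)=\{z\in A\mid \vP(\alpha,\beta)\in\fF\text{ for every d-path $\beta$ in $A_{\ge z}$}\}.
\]
The points of this set \emph{stabilize} $\alpha$, and $\alpha$ \emph{stabilizes in $A$} if the set is non-empty. The set $\St^-(A;\alpha)$ is defined dually.

\begin{df}
A \emph{future system} on $X$ is a partition of $X$ into convex future connected sets, called \emph{components}, such that:
\begin{itemize}
\item[(S)] every d-path contained in a component stabilizes in every component;
\item[(T)] for every component $A$ and every $a\in A$, the space $\vP(a,z)$ is $\fF$--contractible for some (equivalently, every) $z\in\St^+(a;A)$.
\end{itemize}
A \emph{past system} is a future system on the opposite d-space. A \emph{total system} is a partition that is both, and in which any two components $A,B$ have a \emph{stabilizing pair}: points $a\in A$, $b\in B$ with $b\in\St^+(a;B)$ and $a\in\St^-(A;b)$.
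\end{df}

We also speak of \emph{$\mu$--systems}, where $\mu=+,-,\pm$ respectively. A $\mu$--system is \emph{the coarsest} if every $\mu$--system refines it.

The next proposition is a variant of \cite[Proposition 3.5]{Z}.

\begin{prp}\label{p:St}
Let $A$ be convex and future connected, and let $z\in A$.
\begin{enumerate}[\normalfont (a)]
\item The set $\St^+(\alpha;A)$ is upward closed in $A$. Hence finitely many non-empty sets of this form have a common point above $z$.
\item The point $z$ stabilizes $\alpha$ if and only if it stabilizes $\alpha(0)$ and $\alpha(1)$, and $\vP(\alpha,z)\in\fF$.
\item Let $\alpha*\gamma$ and $\delta$ lie in the same path component of $\vP(\alpha(0),\gamma(1))$. If $z$ stabilizes $\gamma$ and one of $\alpha,\delta$, then it stabilizes the other.
\end{enumerate}
\end{prp}
\begin{proof}
Part (a) is clear. For a d-path $\beta$ in $A_{\ge z}$ we have
\[
\vP(\alpha,\beta)\simeq \vP(\alpha(0),\beta)\circ\vP(\alpha,\beta(0))\simeq \vP(\alpha,\beta(1))\circ\vP(\alpha(1),\beta).
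\]
This gives the ``only if'' part of (b). For the converse, take first $\beta(0)=z$ to see that $\vP(\alpha,z')\in\fF$ for all $z'\in A_{\ge z}$, and then take an arbitrary $\beta$. Part (c) follows from (b) and $\vP(\delta,z)\simeq\vP(\alpha,z)\circ\vP(\gamma,z)$.
\end{proof}

For a system $\{A_i\}_{i\in I}$, write $i\le j$ if some point of $A_i$ lies below a point of $A_j$. In a future system, every point of $A_i$ then does. Indeed, let $x,x'\in A_i$ and $x\le y\in A_j$. Choose a d-path $\alpha$ in $A_i$ from $x$ to a point above $x'$, and a point $z\ge y$ stabilizing $\alpha$ in $A_j$. Since $\vP(\alpha,z)\in\fF$, we get $x'\le\alpha(1)\le z$. It follows that the relation on $I$ is transitive, and it is antisymmetric by convexity; compare \cite[Proposition 3.19]{Z}. We call $I$ the \emph{index poset} of the system.

\section{Admissible families of paths}

Let $X$ be an arbitrary d-space and let $W\subseteq\vP_X$. A \emph{$W$--chain} is a constant path or a concatenation of finitely many members of $W$. We write $x\ch y$ if there is a $W$--chain from $x$ to $y$.

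\begin{df}
The family $W$ is \emph{$+$--admissible} if for every $\alpha\in W$ and every $z\in X$ there is $z'$ such that $z\ch z'$ and $\vP(\alpha,z')\in\fF$. It is \emph{$-$--admissible} if for every $\alpha\in W$ and every $z\in X$ there is $z'$ such that $z'\ch z$ and $\vP(z',\alpha)\in\fF$. It is \emph{$\pm$--admissible} if both conditions hold.
\end{df}

Any union of $\mu$--admissible families is $\mu$--admissible. Thus there is a largest one, denoted by $W^\mu$. From now on, chains and $\ch$ refer to $W^\mu$.

\begin{df}
Let $\preceq$ be the smallest preorder on $X$ that contains $\le$ and satisfies $\alpha(1)\preceq\alpha(0)$ for all $\alpha\in W^\mu$. The \emph{canonical partition} $\cC^\mu(X)$ consists of the classes of the equivalence relation $x\preceq y\preceq x$.
\end{df}

The classes are convex, and every chain lies in a single class.

\begin{prp}\label{p:Refines}
Every d-path contained in a component of a $\mu$--system belongs to $W^\mu$, and every $\mu$--system refines $\cC^\mu(X)$. In particular, if $\cC^\mu(X)$ is a $\mu$--system, then it is the coarsest one, and $W^\mu$ is the family of d-paths contained in its components.
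\end{prp}
\begin{proof}
Let $\alpha$ lie in a component of a future system, and let $z$ lie in a component $B$. By (S) and Proposition \ref{p:St}, there is $z'\in B_{\ge z}$ with $\vP(\alpha,z')\in\fF$, and any d-path from $z$ to $z'$ lies in $B$. Together with the dual argument, this shows that the d-paths contained in components of a $\mu$--system form a $\mu$--admissible family. Two points of a component have an upper or a lower bound in it, so they lie in the same class.
\end{proof}

\begin{prp}\label{p:Canonical}
Let $\mu\in\{+,\pm\}$.
\begin{enumerate}[\normalfont (a)]
\item We have $x\preceq y$ if and only if there is $y'\ge x$ with $y\ch y'$.
\item Every class of $\cC^\mu(X)$ is future connected.
\item If some point of a class $C$ lies below a point of a class $D$, then every point of $C$ does.
\end{enumerate}
The dual statements hold for $\mu\in\{-,\pm\}$.
\end{prp}
\begin{proof}
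Fix $y$, and let $U$ be the set of points lying below some $y'$ with $y\ch y'$. Clearly $x\preceq y$ for $x\in U$. The set $U$ contains $y$ and is downward closed. Suppose that $\alpha\in W^\mu$ and $\alpha(0)\le y'$, where $y\ch y'$. Choose $y''$ with $y'\ch y''$ and $\vP(\alpha,y'')\in\fF$. The target of this map is non-empty, hence so is its source, and $\alpha(1)\in U$. Thus $U$ contains all $x\preceq y$, which proves (a). Since $y'$ in (a) lies above $y$ and in the class of $y$, parts (b) and (c) follow.
\end{proof}

\section{The coarsest component systems}

The hypothesis that replaces finiteness is expressed by the order-theoretic analogue of a component system.

\begin{df}
A \emph{$+$--partition} of a poset $I$ is a partition into convex future connected \emph{blocks} such that, whenever some element of a block $M$ lies below an element of a block $N$, every element of $M$ does. It is \emph{closed} if every block has a greatest element. The notions of a \emph{$-$--partition} and of its closedness are dual. A \emph{$\pm$--partition} is a partition of both kinds; it is \emph{closed} if every block has a greatest and a least element.
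\end{df}

\begin{thm}\label{t:Main}
For a poset $I$ and $\mu\in\{+,-,\pm\}$, the following conditions are equivalent.
\begin{enumerate}[\normalfont (a)]
\item Every $\mu$--partition of $I$ is closed.
\item If a d-space $X$ has a $\mu$--system with index poset $I$, then $\cC^\mu(X)$ is the coarsest $\mu$--system on $X$.
\item Every d-space with no loops that has a $\mu$--system with index poset $I$ has a coarsest $\mu$--system.
\end{enumerate}
\end{thm}

A future connected subset of a poset either has a greatest element or contains an infinite ascending chain. Hence we obtain the following.

\begin{cor}\label{c:Chains}
A d-space has a coarsest future (resp.\ past, total) system if it has a future (resp.\ past, total) system whose index poset has no infinite ascending chain (resp.\ no infinite descending chain, no infinite chain).
\end{cor}

The implication (b)$\Rightarrow$(c) is trivial. The other two are proved in turn below.

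\subsection*{Sufficiency}

\begin{proof}[Proof of Theorem \ref{t:Main}, (a)$\Rightarrow$(b)]
By duality we may assume that $\mu\in\{+,\pm\}$. Let $\cA=\{A_i\}_{i\in I}$ be a $\mu$--system. By Proposition \ref{p:Refines}, it is enough to show that $\cC=\cC^\mu(X)$ is a $\mu$--system.

Every class of $\cC$ is a union of components of $\cA$, so $\cC$ induces a partition of $I$. If $i\le j$, then $x\preceq y$ for all $x\in A_i$ and $y\in A_j$; hence the blocks are convex. By Proposition \ref{p:Canonical}, this is a $\mu$--partition, and by (a) it is closed. Let $C^+$ be the component of $\cA$ with the greatest index among those contained in the class $C$. For $a\in C^+$ we have $C_{\ge a}=(C^+)_{\ge a}$, so
\begin{equation}\label{e:Top}
\St^+(\alpha;C^+)\subseteq\St^+(\alpha;C)\qquad\text{for every d-path }\alpha .
\end{equation}
By Proposition \ref{p:Canonical}(a), every point of $C$ is the source of a chain ending in $C^+$.

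\emph{Every chain stabilizes in $D^+$, for every $D\in\cC$.} For constant paths this is (S) for $\cA$. Let $\alpha\in W^\mu$. Choose $z\in D^+$ stabilizing both endpoints of $\alpha$, and then $z'$ with $z\ch z'$ and $\vP(\alpha,z')\in\fF$. We have $z'\in D_{\ge z}\subseteq D^+$, so $z'$ stabilizes $\alpha$ by Proposition \ref{p:St}(a),(b). Concatenations are covered by Proposition \ref{p:St}(c).

\emph{Condition (T).} Let $x\in C$. Choose a chain $\gamma$ from $x$ to a point $x'\in C^+$, and let $z\in\St^+(\gamma;C^+)$. Then $z$ stabilizes $x$ and $x'$, and $\vP(\gamma,z):\vP(x',z)\to\vP(x,z)$ belongs to $\fF$. Its source is $\fF$--contractible by (T) for $\cA$. Hence so is $\vP(x,z)$.

\emph{Condition (S).} We argue as in \cite[Proposition 4.8]{Z}. Let $\alpha$ be a d-path in $C$ from $x$ to $y$. Choose chains from $x$ and from $y$ into $C^+$. All d-paths in $C^+$ belong to $W^\mu$, so we can prolong these to chains $\delta$ from $x$ and $\gamma$ from $y$ with a common target $u\in\St^+(x;C^+)$. By the previous paragraph $\vP(x,u)$ is path-connected, so $\alpha*\gamma$ and $\delta$ lie in the same path component. Both $\gamma$ and $\delta$ stabilize in $D^+$. By Proposition \ref{p:St}(a),(c), so does $\alpha$, and \eqref{e:Top} gives (S).

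Thus $\cC$ is a future system. If $\mu=\pm$, the dual argument shows that it is a past system, with $C^+$ replaced by the component $C^-\subseteq C$ of least index. By \eqref{e:Top} and its dual, a stabilizing pair of $C^-,D^+$ is a stabilizing pair of $C,D$.
\end{proof}

\subsection*{Necessity}
Let $\cN$ be a $\mu$--partition of $I$ that is not closed. Passing to opposites if necessary, we may assume that $\mu\in\{+,\pm\}$ and that some block $M$ has no greatest element. Let $J$ be the set of elements of $I$ lying below an element of $M$; it is a union of blocks. Give $Q=I\times M$ the product order, and put
\[
\Delta=\{(m,m)\mid m\in M\text{ is not the least element of }M\}.
\]
Every element of $J\times M$ lies below an element of $\Delta$. We will build a d-space over $Q$ with additional paths along $\Delta$. They become invisible when one moves far along either factor of $Q$, but not when one moves along both.

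Let $\Theta$ be the circle obtained by gluing two copies of $[0,1]$ along their endpoints. Let $s:\Theta\to[0,1]$ be the common coordinate, and let $E\subseteq\Theta$ be the interior of the second copy. Call a pair $(q,\theta)\in Q\times\Theta$ \emph{allowed} if
\[
\theta\in E\ \Rightarrow\ q\in\Delta,\qquad\qquad q\notin J\times M\ \Rightarrow\ \theta\in\{0,1\}.
\]
Let $Z$ be the set of allowed pairs, with $(q,0)$ and $(q,1)$ identified for $q\notin J\times M$, and let $\phi:Z\to Q$ be the projection. A point of $Z$ is \emph{inner} if it lies over $J\times M$, and \emph{outer} otherwise. It is \emph{marked} if $\theta\in E$; marked points are inner.

We give $Z$ the coarsest topology for which $(q,\theta)\mapsto s(\theta)\in\R/\Z$ is continuous. Its d-paths are the maps represented by allowed pairs $(q(t),\theta(t))$, $t\in[0,1]$, such that $q$ is non-decreasing, $\theta$ is a continuous path in $\Theta$, and $s\theta$ is non-decreasing on every interval that $\theta$ maps into $E$. The path $\theta$ is constant while the point is outer, and it is determined by the d-path if the source is inner. These paths are closed under concatenation and reparametrization, so $Z$ is a d-space.

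\begin{prp}\label{p:ZPaths}
In $Z$ we have $x\le y$ if and only if $\phi(x)\le\phi(y)$. Suppose that this holds.
\begin{enumerate}[\normalfont (a)]
\item If $x,y$ are both inner or both outer, and not both marked, then $\vP(x,y)$ is contractible.
\item If $x$ is inner and $y$ is outer, then $\vP(x,y)$ is the disjoint union of two contractible spaces, distinguished by $\theta(1)\in\{0,1\}$.
\item If $x,y$ are marked and have the coordinate $s=\frac12$, then $\vP(x,y)$ is not path-connected.
\end{enumerate}
\end{prp}
\begin{proof}
Clearly $x\le y$ implies $\phi(x)\le\phi(y)$. Assume the latter. If $x$ is outer, then so is $y$, and $\vP(x,y)$ is a non-empty indiscrete space, hence contractible.

Let $x$ be inner. Paths lift continuously along $\R\to\R/\Z$, so the topology of $\vP(x,y)$ is induced by the map sending a d-path to the path $\gamma=s\theta$ in $[0,1]$. A surjection whose source has the induced topology is a homotopy equivalence, with any section as an inverse. Thus $\vP(x,y)$ is homotopy equivalent to the space $R$ of the paths $\gamma$ that occur. In each case below, the listed paths are realized by letting $q$ jump from $\phi(x)$ to $\phi(y)$ at the very beginning or at the very end.

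If $x$ and $y$ are inner and unmarked, then $R$ is the convex set of all paths from $s(x)$ to $s(y)$. If $x$ is marked and $y$ is inner and unmarked, then $R$ consists of those paths from $s(x)$ to $s(y)$ that reach $1$ and are non-decreasing until they first do. Put $\bar\gamma(t)=\max_{t'\le t}\gamma(t')$, and let $\ell_u$ be the linear path from $(1-u)s(y)+u$ to $s(y)$. Then
\[
\gamma\mapsto((1-u)\gamma+u\bar\gamma)*\ell_u,\qquad u\in[0,1],
\]
is a homotopy of self-maps of $R$. For $u=0$ it is homotopic to the identity. For $u=1$ it factors through the convex set of non-decreasing paths from $s(x)$ to $1$. Hence $R$ is contractible. The case where only $y$ is marked is symmetric. This proves (a). It also shows that $x\le y$ when both points are marked, as one can pass through an unmarked point over $\phi(x)$.

If $y$ is outer, then $R$ is the disjoint union of the two spaces obtained for unmarked inner targets with $s=0$ and $s=1$, which gives (b). In case (c), $R$ contains the constant path and some other paths, and all the others reach $1$. So the constant path is isolated.
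\end{proof}

\begin{prp}\label{p:ZSystems}
The partitions
\[
\cA=\{\phi^{-1}(\{i\}\times M)\}_{i\in I},\qquad \cB=\{\phi^{-1}(N\times\{m\})\}_{N\in\cN,\,m\in M}
\]
are $\mu$--systems on $Z$, and the index poset of $\cA$ is $I$.
\end{prp}
\begin{proof}
Both are preimages of $\mu$--partitions of $Q$. By Proposition \ref{p:ZPaths}, their members are convex and connected in the required directions, and the order on $\cA$ is that of $I$. Each member consists only of inner points or only of outer points. Each of the corresponding blocks of $Q$ contains at most one element of $\Delta$. If it contains one, it also contains a strictly larger element and, for $\mu=\pm$, a strictly smaller one.

Let $A,B$ belong to one of the two partitions. If there is no d-path from $A$ to $B$, all conditions on this pair hold trivially. Otherwise, for a d-path $\alpha$ in $A$, choose $z\in B$ with $z\ge\alpha(1)$ such that $B_{\ge z}$ has no marked points. For $\beta$ in $B_{\ge z}$, the source and the target of $\vP(\alpha,\beta)$ are both as in Proposition \ref{p:ZPaths}(a) or both as in (b). In the second case the map preserves $\theta(1)$. So it is a homotopy equivalence. This gives (S), and (T) follows from Proposition \ref{p:ZPaths}(a).

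For $\mu=\pm$ the past conditions are checked in the same way. Any $a\in A$ and $b\in B$ such that $a\le b$ and $A_{\le a}$, $B_{\ge b}$ have no marked points form a stabilizing pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Main}, (c)$\Rightarrow$(a)]
Suppose that (a) fails, and let $Z$ be as above. We remove the loops by the device of \cite[Remark 3.16]{Z}. Let $X=Z\times\R$. Call a path $(\omega,h)$ directed if $\omega$ is directed, $h$ is non-decreasing, and $\omega$ is constant on every interval on which $h$ is constant. Then $X$ has no loops. For $t<t'$ the projection
\[
\vP_X((x,t),(y,t'))\to\vP_Z(x,y)
\]
is a homotopy equivalence, since $h$ can be deformed linearly to the affine path from $t$ to $t'$. These projections commute with concatenation. It follows that the products of the members of $\cA$, and of $\cB$, with $\R$ form $\mu$--systems on $X$ with the same index posets. Indeed, if $z$ stabilizes $\omega$, then $(z,t)$ stabilizes $(\omega,h)$ for $t>h(1)$, and a stabilizing pair $a,b$ gives the stabilizing pair $(a,0),(b,1)$.

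Suppose that a future system on $X$ is coarser than both. Then it has a component $C$ containing $\phi^{-1}(M\times M)\times\R$. Let $x\in Z$ be marked with $s=\frac12$. By (S) and (T), there is $(z,t)\in C$ above $(x,1)$ such that $\vP((x,0),w)$ is path-connected for all $w\in C_{\ge(z,t)}$. By Proposition \ref{p:ZPaths}(b), $z$ is inner. Hence $z\le y$ for a marked point $y$ with $s=\frac12$, and $w=(y,t+1)$ contradicts Proposition \ref{p:ZPaths}(c). So $X$ has no coarsest $\mu$--system.
\end{proof}

\subsection*{Thin d-spaces}
No assumption on the index poset is needed when the path spaces are simple. Call $X$ \emph{thin} if every non-empty space $\vP(x,y)$ is $\fF$--contractible.

\begin{prp}\label{p:Thin}
If $X$ is thin, then $\cC^\mu(X)$ is the coarsest $\mu$--system on $X$ for each $\mu$.
\end{prp}
\begin{proof}
We may assume that $\mu\in\{+,\pm\}$. Let $C,D$ be classes, and let $\alpha$ be a d-path in $C$. If there is no d-path from $C$ to $D$, there is nothing to check. Otherwise, Proposition \ref{p:Canonical}(c) gives $z\in D$ with $z\ge\alpha(1)$. For $\beta$ in $D_{\ge z}$, the map $\vP(\alpha,\beta)$ goes between $\fF$--contractible spaces. This proves (S) and (T). For $\mu=\pm$ the dual argument applies too, and any $a\in C$, $b\in D$ with $a\le b$ form a stabilizing pair. Now apply Proposition \ref{p:Refines}.
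\end{proof}

\section{Component systems on coverings of pre-cubical sets}\label{s:Cov}

We use pre-cubical sets $K$ and their realizations $|K|$ as in \cite[Section 5]{Z}. A covering of $|K|$ is directed by the lifts of d-paths. The universal covering and the length covering have no loops; see \cite{GHKCov} and \cite[Section 5]{RSimp}. We say that $K$ is \emph{non-positively curved} if the link of each vertex of $|K|$ is a flag simplicial complex.

\begin{thm}\label{t:Counter}
There is a finite three-dimensional pre-cubical set $K$ with $|K|\simeq S^1$ and the following property. For every equivalence system $\fF$, no non-empty covering of $|K|$ without loops has a coarsest future, past or total system. In particular, this holds for the universal covering.
\end{thm}

\begin{thm}\label{t:NPC}
The universal covering of a non-positively curved finite connected pre-cubical set has a coarsest future, a coarsest past and a coarsest total system, for every $\fF$.
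\end{thm}

Both proofs use a standard property of directed contractions.

\begin{prp}\label{p:Cone}
Let $H:Y\times\vI\to Y$ be a d-map with $H(y,0)=y$ and $H(y,1)=v=H(v,t)$ for all $y,t$. Let $f,g:S\to\vP_Y$ be continuous maps such that $f(p)$ and $g(p)$ have the same source and the target $v$, for all $p\in S$. Then $f$ and $g$ are homotopic through maps with the same endpoints. In particular, every $\vP_Y(y,v)$ is contractible.
\end{prp}
\begin{proof}
For $\omega\in\vP_Y(y,v)$, apply $(t,u)\mapsto H(\omega(t),u)$ to the linear homotopy between the two edge paths from $(0,0)$ to $(1,1)$ in $\vI^2$. This deforms $\omega*v$, continuously in $\omega$, to the path $H(y,-)*v$, which depends only on $y$.
\end{proof}

\subsection*{The construction}
Let
\[
G=[0,1]^4\setminus\bigl((0,1]\times(0,1)\times(0,1)\times[0,1)\bigr).
\]
This is the subcomplex of the $4$--cube obtained by removing the square $\{1\}\times[0,1]^2\times\{0\}$ and the three cubes that properly contain it. Increasing $x_4$ never leads out of $G$, and $G$ contains the whole face $x_4=1$. So $G$ is contractible. It also contains the squares $x_3=x_4=0$ and $x_1=x_2=1$.

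Consider coordinates $a_j,b_j,c_j\in[0,1]$, $j\in\Z$, ordered as $\dots,a_j,b_j,c_j,a_{j+1},\dots$. For $k\in\Z$ define two cubical complexes.
\begin{itemize}
\item In $T_k$, all coordinates with index $j<k$ equal $1$, all coordinates with index $j>k$ equal $0$, and $(a_k,b_k,c_k)\in[0,1]^3$ is arbitrary.
\item In $G_k$, all coordinates with index $j<k$ equal $1$, all coordinates with index $j>k+1$ equal $0$, and
\[
c_k=1,\qquad c_{k+1}=0,\qquad (a_k,b_k,a_{k+1},b_{k+1})\in G.
\]
\end{itemize}
Let $X=\bigcup_k(T_k\cup G_k)$. It is the realization of a pre-cubical set, and its d-paths are the paths along which no coordinate decreases. The complexes $G_k$ are pairwise disjoint, and $T_k$ is a cylinder over a square, attached to $G_{k-1}$ at $c_k=0$ and to $G_k$ at $c_k=1$. Hence $X$ is contractible.

Shifting the indices defines a free pre-cubical action of $\Z$ on $X$. Let $K$ be the quotient. It has $77+9=86$ cubes, $|K|\simeq S^1$, and $X$ is the universal covering of $|K|$.

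Define a continuous map $\tau:X\to\R$ by $\tau=k-1+c_k$ on $T_k$ and $\tau=k$ on $G_k$. It is non-decreasing along d-paths, and $\tau^{-1}(k)=G_k$. For $r\notin\Z$ the set $\tau^{-1}(r)$ is a square; let $u_r$ be its least and $v_r$ its greatest point. The substitution
\[
(a_j,b_j,c_j)\mapsto(1-b_{-j},\,1-a_{-j},\,1-c_{-j})
\]
is an isomorphism of $X$ with its opposite. It replaces $\tau$ by $-1-\tau$ and sends $v_r$ to $u_{-1-r}$.

\begin{prp}\label{p:Good}
Let $r\in\R\setminus\Z$. If $\tau(x)\le r$, then $\vP(x,v_r)$ is contractible. If $\tau(y)\ge r$, then $\vP(u_r,y)$ is contractible.
\end{prp}
\begin{proof}
By symmetry it suffices to prove the first claim. Let $k<r<k+1$ and $Y=\tau^{-1}((k-1,r])$. By \emph{raising} a coordinate $\xi$ to $\lambda$ we mean the deformation $\xi\mapsto\max(\xi,t\lambda)$, $t\in[0,1]$. On $Y$ perform the following four deformations in turn:
\begin{enumerate}[\normalfont (1)]
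\item raise $c_k$ to $1$, which moves $Y$ into $G_k\cup T_{k+1}$;
\item raise $b_{k+1}$ to $1$, which in $G_k$ increases $x_4$;
\item raise $a_k$, $b_k$ and $a_{k+1}$ to $1$, which in $G_k$ takes place in the face $x_4=1$;
\item raise $c_{k+1}$ to $r-k$.
\end{enumerate}
They stay in $Y$, fix $v_r$, and are monotone in the point and in time. So Proposition \ref{p:Cone} applies to $Y$ and $v_r$. This proves the claim when $\tau(x)>k-1$.

For fixed $x$ we continue by induction on $k$. Let $\tau(x)\le k-1$ and $r'=k-\frac12$, so that $\vP(x,v_{r'})$ is contractible. Fix a d-path $\delta$ from $v_{r'}$ to $v_r$. We cut the paths from $x$ to $v_r$ at a continuously chosen time, much as in \cite[Section 7]{Z}. Put $f=\min(1,\max(0,2(\tau-k+1)))$. For $\omega\in\vP(x,v_r)$, the function $t\mapsto f(\omega(t))+t$ increases strictly from $0$ to $2$. So it takes the value $1$ at a unique time $t_\omega\in(0,1)$, which depends continuously on $\omega$. Since $0<f(\omega(t_\omega))<1$, we have $k-1<\tau(\omega(t_\omega))<r'$. Therefore the segment $\lambda_\omega$ from $\omega(t_\omega)$ to $v_{r'}$ in $T_k$ is a d-path.

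Let $\omega'$ and $\omega''$ be the linearly reparametrized restrictions of $\omega$ to $[0,t_\omega]$ and $[t_\omega,1]$. The identity of $\vP(x,v_r)$ is homotopic to $\omega\mapsto\omega'*\omega''$. Both $\omega''$ and $\lambda_\omega*\delta$ lie in $Y$, so by Proposition \ref{p:Cone} the identity is homotopic to $\omega\mapsto(\omega'*\lambda_\omega)*\delta$. This map factors through $\vP(x,v_{r'})$. Hence the non-empty space $\vP(x,v_r)$ is contractible.
\end{proof}

\begin{prp}\label{p:Slabs}
Let $(r_n)_{n\in\Z}$ be a strictly increasing sequence in $\R\setminus\Z$, unbounded in both directions. Then the sets $A_n=\tau^{-1}((r_{n-1},r_n])$ form a total system on $X$.
\end{prp}
\begin{proof}
The set $A_n$ is convex. By Proposition \ref{p:Good} it has the greatest point $v_{r_n}$, and each of its points lies above $u_r$ for all $r>r_{n-1}$ close enough to $r_{n-1}$. For such $r$ we have
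\begin{equation}\label{e:Low}
(A_n)_{\le u_r}=\{u_{r'}\mid r_{n-1}<r'\le r\}.
\end{equation}
In particular, $A_n$ is future and past connected.

For $n>m$ there are no d-paths from $A_n$ to $A_m$, so let $n\le m$. The spaces $\vP(x,v_{r_m})$, $x\in A_n$, are contractible. Hence $v_{r_m}$ stabilizes all d-paths in $A_n$, and (T) holds. For a d-path $\beta$ in $A_m$, choose $r\le\tau(\beta(0))$ satisfying \eqref{e:Low}. For $\alpha$ in $(A_n)_{\le u_r}$, the map $\vP(\alpha,\beta)$ goes between contractible spaces. This gives the past versions of (S) and (T). For the same reasons, $u_r$ and $v_{r_m}$ form a stabilizing pair.
\end{proof}

The removed square is thus invisible from the points $u_r$ and $v_r$. It is visible, at any distance, between the points $m_k\in G_k$ given by $(a_k,b_k,a_{k+1},b_{k+1})=(1,0,0,0)$.

\begin{prp}\label{p:Bad}
For every $n\ge1$, the space $\vP(m_0,m_n)$ is not connected.
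\end{prp}
\begin{proof}
Let $U$ be the set of paths that, for each $0\le k<n$, pass through a point with $b_k<1$ and $a_{k+1}>0$. Let $V$ be the set of paths that, for each such $k$, pass through a point with $b_k=0$ and $a_{k+1}=1$. Then $U$ is open, $V$ is closed, and $V\subseteq U$.

The edge path that raises $a_{k+1}$, $b_k$, $c_{k+1}$ in this order, for $k=0,\dots,n-1$, lies in $V$. Exchanging its first two steps gives a path outside $U$. It remains to show that $U\subseteq V$.

Let $\omega\in U$, and let $t_k$ be a time at which $b_k<1$ and $a_{k+1}>0$. These inequalities force $\tau=k$. So $t_k$ belongs to the closed interval $D_k=\omega^{-1}(G_k)$. On $D_k$ we have $a_k>0$: this holds already at the earlier time $t_{k-1}$ if $k>0$, and at $m_0$ if $k=0$. On $D_k$ we also have $b_{k+1}<1$: this still holds at the later time $t_{k+1}$ if $k<n-1$, and at $m_n$ if $k=n-1$.

By the definition of $G$, the pair $(b_k,a_{k+1})$ therefore stays in the boundary of the unit square on $D_k$. It is non-decreasing, it starts with $a_{k+1}=0$, and it ends with $b_k=1$. At the time $t_k$ it lies neither on the bottom side nor on the right side. Hence it passes through the corner $(0,1)$, and $\omega\in V$.
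\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Counter}]
Apply Proposition \ref{p:Slabs} to $r_n=n+\frac13$ and to $r_n=n+\frac23$. The only partition coarser than both resulting total systems is $\{X\}$. We show that it is not a future system; by symmetry, it is then not a past system either.

Let $z\in X$ and choose an integer $k\ge\tau(z)+1$. The greatest point of $T_k$ is the least point of $T_{k+1}$, so Proposition \ref{p:Good} gives $z\le v_{k-1/2}\le u_{k+1/2}\le m_n$ for all $n>k$. If $\{X\}$ were a future system, (S) and (T) would thus make $\vP(m_0,m_n)$ path-connected for large $n$. This contradicts Proposition \ref{p:Bad}.

The other connected coverings of $|K|$ are the quotients $X/n\Z$, $n\ge1$. They have loops, because $m_0\le m_n$. So a covering without loops is a disjoint union of copies of $X$. A $\mu$--system on such a union is the same as a choice of a $\mu$--system on each copy. Hence there is no coarsest one.
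\end{proof}

The two systems used in this proof are invariant under deck transformations. So the conclusion persists if only invariant systems are considered.

\subsection*{Non-positive curvature}
In non-positively curved pre-cubical sets, homotopic directed paths are homotopic through directed paths \cite{GM}. We need the corresponding fact for whole path spaces.

\begin{proof}[Proof of Theorem \ref{t:NPC}]
The universal covering $X$ is a CAT(0) cube complex. Let $\cH$ be its set of hyperplanes. We use the following known description \cite{Sa,Ch}: $X$ embeds as a subcomplex of $[0,1]^{\cH}$, its vertex set is closed under the coordinatewise median of three points, and it contains every cube whose vertices it contains.

Then all of $X$ is closed under medians. Indeed, a point lies in $X$ if and only if every way of rounding its coordinates up or down gives a vertex of $X$, and each such rounding commutes with medians. Opposite edges of a square in a pre-cubical set have the same direction. So we may choose the coordinates to increase along edges, and the d-paths are then the paths along which no coordinate decreases.

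Let $\gamma$ be a d-path from $x$ to $y$. Let $Y$ be the set of points of $X$ lying coordinatewise between $x$ and $y$. It is contained in a finite subcomplex and contains all d-paths from $x$ to $y$. For $z\in Y$, the point $H(z,t)=\max(z,\gamma(t))$ is the median of $z$, $\gamma(t)$ and $y$, so it lies in $Y$. By Proposition \ref{p:Cone}, $\vP(x,y)$ is contractible. Thus $X$ is thin, and Proposition \ref{p:Thin} applies.
\end{proof}

\section{Stable component category of an arbitrary d-space}

By Theorem \ref{t:Counter}, coarsest systems on coverings cannot serve to define component categories in general. In this section we use the family $W^\mu$ instead.

As in \cite[Section 6]{Z}, let $L:\mathbf{Top}\to\cS$ be a lax monoidal functor that inverts $\fF$. We assume that $\cS$ has filtered colimits and that $\otimes$ preserves them in each variable. This holds for sets and for graded modules. In other cases, such as the homotopy category, we replace $\cS$ by its ind-completion, which contains $\cS$ as a full monoidal subcategory.

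Let $X$ be any d-space. The functor $L$ inverts the projections $S\times[0,1]\to S$, so it identifies homotopic maps. Hence concatenation defines an $\cS$--category $\cT$ with the points of $X$ as objects and $\cT(x,y)=L\vP(x,y)$. The fundamental category $\vpi_1(X)$ has the same objects and the morphism sets $\pi_0\vP(x,y)$. We write compositions from left to right.

We treat $\mu\in\{+,\pm\}$; the construction for $\mu=-$ is dual. Let $\Sigma$ be the set of morphisms of $\vpi_1(X)$ represented by $W^\mu$--chains. Let $\Sigma_y$ be the category whose objects are the morphisms $y\to y'$ in $\Sigma$ and whose morphisms are the commutative triangles in $\vpi_1(X)$.

\begin{prp}\label{p:Fractions}
The categories $\Sigma_y$ are filtered. Put
\[
\cP(x,y)=\operatorname*{colim}_{(y\to y')\in\Sigma_y}\cT(x,y').
\]
For every $\sigma:x\to x'$ in $\Sigma$, precomposition $\sigma^*:\cP(x',y)\to\cP(x,y)$ is an isomorphism.
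\end{prp}
\begin{proof}
Every $\sigma\in\Sigma$ has the following two properties.
\begin{enumerate}[\normalfont (i)]
\item If $f$ has the same source as $\sigma$, then $f\rho=\sigma g$ for some $g$ and some $\rho\in\Sigma$.
\item If $\sigma g=\sigma g'$, then $g\rho=g'\rho$ for some $\rho\in\Sigma$.
\end{enumerate}
If $\sigma$ is represented by $\alpha\in W^\mu$, choose a chain $\rho$ from the target of $f$ (resp.\ $g$) to a point $z'$ with $\vP(\alpha,z')\in\fF$. Then (i) and (ii) follow from the surjectivity and the injectivity of $\pi_0\vP(\alpha,z')$. Both properties pass to composites, by applying them to one factor at a time. Now (i) gives a common target for any two objects of $\Sigma_y$, and (ii) equalizes parallel morphisms. So $\Sigma_y$ is filtered.

For $\alpha\in W^\mu$, the objects $y\to y'$ with $\vP(\alpha,y')\in\fF$ span a cofinal subcategory of $\Sigma_y$, by admissibility. Hence $\alpha^*$ is an isomorphism, and the same follows for chains.
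\end{proof}

The objects $\cP(x,y)$ form a category of fractions, as in \cite[Chapter I]{GZ}; see \cite{Wo} for enriched localizations. We describe the composition, writing morphisms of $\cS$ by formulas in elements. For $\sigma:y\to y'$ in $\Sigma$, let $\iota_\sigma:\cT(x,y')\to\cP(x,y)$ be the canonical morphism. Composition in $\cT$ induces an associative and unital action $\cT(x,y')\otimes\cP(y',z)\to\cP(x,z)$, written $f\otimes g\mapsto fg$. Define the composition $\cP(x,y)\otimes\cP(y,z)\to\cP(x,z)$ by
\begin{equation}\label{e:Comp}
\iota_\sigma(f)\cdot\sigma^*(g)=fg,\qquad f\in\cT(x,y'),\quad g\in\cP(y',z).
\end{equation}
Since $\sigma^*$ is invertible, this defines a morphism on each $\cT(x,y')\otimes\cP(y,z)$. These are compatible with a morphism $\gamma$ of $\Sigma_y$, because $(f\gamma)g=f(\gamma g)$. So they define a morphism on the colimit.

To check associativity, it suffices to consider triples $\iota_\sigma(f)$, $\sigma^*\iota_\rho(g)$, $\rho^*(h)$, since $\sigma^*$ and $\rho^*$ are invertible and $\otimes$ preserves filtered colimits. The two bracketings give $(fg)h$ and $f(gh)$, which agree. The identity of $y$ is $\iota_{1}(1_y)=\sigma^*\iota_\sigma(1_{y'})$, and \eqref{e:Comp} gives both unit laws.

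\begin{df}
The resulting $\cS$--category $\cP^\mu_{\fF,L}(X)$ is the \emph{stable $\mu$--component category} of $X$.
\end{df}

The morphisms $\iota_1$ form an $\cS$--functor $\cT\to\cP^\mu_{\fF,L}(X)$. By Proposition \ref{p:Fractions} and the Yoneda lemma, it sends every chain to an isomorphism.

\begin{thm}\label{t:Category}
Let $\mu\in\{+,-,\pm\}$.
\begin{enumerate}[\normalfont (a)]
\item If $X$ has no loops and has a finite $\mu$--system, then $\cP^\mu_{\fF,L}(X)$ is equivalent to the category $\mathrm{S}\vec{\mathrm{P}}{}^\mu_{\fF,L}(X)$ of \cite[Section 6]{Z}.
\item Let $K$ be a pre-cubical set, possibly with loops. The number of isomorphism classes of objects of $\cP^\mu_{\fF,L}(|K|)$ is at most the number of vertices of $K$ if $\mu\in\{+,-\}$, and at most the number of cubes of $K$ if $\mu=\pm$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\mu\in\{+,\pm\}$.

(a) By Theorem \ref{t:Main} and Proposition \ref{p:Refines}, $W^\mu$ consists of the d-paths contained in the components of the coarsest system $\{A_i\}$. The category of \cite{Z} is, by definition, the full subcategory of $\cT$ on points $a_i\in A_i$ chosen so that $a_j\in\St^+(a_i;A_j)$ for $i<j$. Every point of $A_i$ is isomorphic to $a_i$ in $\cP^\mu_{\fF,L}(X)$. Let $\sigma$ be a d-path from $a_j$ to $z\in A_j$. The map $\vP(a_i,\sigma)$ belongs to $\fF$ if $i<j$, by the choice of $a_j$, and if $i\not\le j$, since both spaces are empty. If $i=j$, it belongs to $\fF$ whenever $z\in\St^+(a_i;A_i)$, by (T) and the absence of loops. In each case this covers a cofinal part of $\Sigma_{a_j}$. So $\cT(a_i,a_j)\to\cP(a_i,a_j)$ is an isomorphism.

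(b) We use \cite[Proposition 5.5]{Z}, which holds for all pre-cubical sets and says the following. Let $r\le1$, let $\alpha$ be the image of a d-path in a cube of $K$ with all coordinates in $(0,r]$, and let $z$ be a point of a cube of $K$ with all coordinates in $[r,1]$. Then $\vP(\alpha,z)$ is a homotopy equivalence.

Take $r=1$. Every point is joined by such a path $\alpha$ to the final vertex of the open cube containing it. Hence these paths form a $+$--admissible family, and every point is isomorphic to a vertex in $\cP^+_{\fF,L}(|K|)$.

Next consider the d-paths contained in open cubes. Given such a path $\alpha$ and a point $z$, choose $r<1$ bounding all their coordinates, and move $z$ within its open cube to $z'=(r,\dots,r)$. Then $\vP(\alpha,z')\in\fF$. With the dual argument, this shows that the family is $\pm$--admissible. So all points of an open cube are isomorphic in $\cP^\pm_{\fF,L}(|K|)$.
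\end{proof}

\section{Examples and final remarks}

\subsection*{Index posets}

\begin{exa}
Theorem \ref{t:Main} is more general than Corollary \ref{c:Chains}. Let $I$ be the infinite binary tree, ordered away from the root. Suppose that $i<j$ lie in one block of a $+$--partition, and let $k$ be the child of $i$ that is not below $j$. Then $j$ lies below an element of the block of $k$. So $j$ and $k$ have an upper bound, which is impossible. Thus all blocks are singletons, and every d-space with a future system indexed by $I$ has a coarsest one.
\end{exa}

\begin{exa}\label{x:Half}
Let $X_+=\tau^{-1}((\frac13,\infty))$ in the d-space $X$ of Theorem \ref{t:Counter}. Cutting at the points of $\frac13+\Z$, or at those of $\{\frac13\}\cup(\frac23+\Z)$, gives two total systems on $X_+$ with index poset $\mathbb N$. The proof of Theorem \ref{t:Counter}, with $m_1$ in place of $m_0$, shows that $X_+$ has no coarsest future system and no coarsest total system. It has a coarsest past system by Corollary \ref{c:Chains}. Together with its opposite, this metrizable example shows that neither chain condition alone suffices in the total case.
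\end{exa}

\subsection*{Component categories}

\begin{exa}
Let $X$ be the universal covering from Theorem \ref{t:Counter}. Every d-path lies in a component of one of the systems of Proposition \ref{p:Slabs}, so $W^\mu=\vP_X$. By Proposition \ref{p:Good}, all morphism objects of $\cP^\mu_{\fF,L}(X)$ are isomorphic to $L(\{*\})$. Thus $X$ has the component category of a point, although $\{X\}$ is not a component system.
\end{exa}

\begin{exa}
On the directed circle, $\vP(\alpha,z)$ and $\vP(z,\alpha)$ are homotopy equivalences whenever $z$ does not lie on $\alpha$. So the non-surjective d-paths form a $\pm$--admissible family, and $\Sigma$ contains all morphisms. For $L=\pi_0$, each of the three component categories is equivalent to the group $\Z$.
\end{exa}

\subsection*{Future work}
The following questions are not settled here.
\begin{itemize}
\item Separation. The d-spaces that prove the necessity of condition (a) in Theorem \ref{t:Main} are not Hausdorff. Can they be chosen Hausdorff for every $I$, as they can for $I=\mathbb N$ by Example \ref{x:Half}?
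\item Dimension. Theorem \ref{t:NPC} covers all finite graphs, and the pre-cubical set of Theorem \ref{t:Counter} has dimension three. Does the universal covering of a finite two-dimensional pre-cubical set always have a coarsest total system?
\item Functoriality. The question of \cite{Z} whether d-maps induce functors between stable component categories can now be asked for all d-spaces.
\end{itemize}

\end{document}
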